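\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tg}{\mathrm{t}}
\newcommand{\nr}{\mathrm{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Scattering length and stable systoles]{A short proof of the stable
systole estimates for the scattering length on manifolds with cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a manifold with cylindrical ends, M\"uller and Strohmaier bounded the
scattering length of coclosed $p$-forms from both sides by means of the comass
norm and the stable norm. Their proof passes through the Hodge theory of
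extended harmonic forms. We give a short direct proof with the same constants.
At a small imaginary value of the spectral parameter, Green's formula expresses
the failure of the scattering matrix to be unitary as an energy, and to first
order this failure is given by the scattering length. Each of the two bounds
then follows from one integration by parts and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work in the following geometric setting. The manifold $M$ is compact,
connected, oriented and of dimension $n$. It has non-empty boundary $Y$, and its
metric has the form $du^2+g_Y$ on a collar $(-\epsilon,0]\times Y$. Continuing
this metric to $Z=[0,\infty)\times Y$ gives a manifold with cylindrical ends
\[
 X=M\cup_Y Z .
\]
Write $\Delta'_p$ for the Laplacian on $p$-forms of $Y$ and $\cH^p(Y)$ for its
kernel. An incoming coclosed wave $e^{-\I\lambda u}\psi$, with
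$\psi\in\cH^p(Y)$ and $\lambda$ small, produces an outgoing wave
$e^{\I\lambda u}S(\lambda)\psi$. This defines the \emph{scattering matrix}
$S(\lambda)=S_p(\lambda)\in\mathrm{End}(\cH^p(Y))$; the details are in section
\ref{stationary}. The \emph{scattering length} is the Eisenbud--Wigner time
delay at zero energy,
\begin{equation}\label{defT}
 T(0)=-\I\,S(0)^{-1}S'(0).
\end{equation}

M\"uller and Strohmaier discovered that $T(0)$ is controlled by the volumes of
cycles in $M$. Their result involves the connecting homomorphism
$\partial\colon \cH^p(Y)\cong H^p(Y)\to H^{p+1}(M,Y)$, the comass norm
$\|\cdot\|_\infty$ on real cohomology, and the stable norm $\|\cdot\|_{st}$ on
real homology (see section \ref{systoles}). Let $C(n,k)$ be the least constant
such that $|\omega|^2\le C(n,k)\|\omega\|_\infty^2$ for all $k$-covectors
$\omega$ on $\R^n$, and put
\[
 \Vol_*(M)=\Vol(M)+\nu_1^{-1/2}\,\Vol(Y),
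\]
where $\nu_1$ is the first positive eigenvalue of $\Delta_p'$. (If $n=1$ we set
$\nu_1=\infty$.) There are no non-zero $n$-forms on $Y$, so we assume
$0\le p\le n-1$ throughout.

\begin{theorem}[{\cite[Theorem 1.1]{MS10}}]\label{main}
If $\phi\in\cH^p(Y)$ is real and $S(0)\phi=-\phi$, then
\[
 \frac{\|[M]\cap\partial\phi\|_{st}^2}{2\,C(n,p+1)\,\Vol_*(M)}
 \le\langle\phi,T(0)^{-1}\phi\rangle
 \le\frac12\,C(n,p+1)\,\Vol(M)\,\|\partial\phi\|_\infty^2 .
\]
\end{theorem}

The purpose of this paper is to give a short proof of this theorem. We obtain it
by inserting pointwise bounds into the following pair of $L^2$-inequalities.
Here $\omega_\tg$ is the pull-back of a form $\omega$ to $Y$, and $\|\cdot\|_W$
is the $L^2$-norm over $W$.

\begin{theorem}\label{ltwo}
The operator $T(0)$ is positive definite. Suppose that $S(0)\phi=-\phi$. Then
for every $p$-form $\eta$ on $M$ with $\eta_\tg=\phi$ and every closed
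$(n-p-1)$-form $\beta$ on $M$,
\begin{align}
 2\langle\phi,T(0)^{-1}\phi\rangle&\le\|d\eta\|_M^2,\label{upper}\\
 \Big|\int_Y\phi\wedge\beta_\tg\Big|^2
 &\le2\langle\phi,T(0)^{-1}\phi\rangle\,\|\beta\|_*^2,\label{lower}
\end{align}
where $\|\beta\|_*^2=\|\beta\|_M^2+\nu_1^{-1/2}\|\beta_\tg\|_Y^2$.
\end{theorem}

The only earlier proof of Theorem \ref{main} that we know of is the original
one, in which inequalities of this kind are implicit. It works at $\lambda=0$,
the bottom of the continuous spectrum. It first shows that the generalized
eigenforms are regular there and describes the eigenspaces of $S(0)$. It then
constructs a long exact sequence of spaces of extended harmonic forms,
identifies it with the cohomology sequence of $(M,Y)$, and expresses $T(0)$
through a renormalized norm on these spaces \cite[Theorem 4.7]{MS10}. Two
further lemmas compare this norm with norms on $M$.

None of these steps is needed if one works at $\lambda=\I\kappa$ with
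$\kappa>0$. There $\|\psi\|^2-\|S(\I\kappa)\psi\|^2$ is a sum of squared
$L^2$-norms, and the Cauchy--Schwarz inequality bounds
$(1\pm S(\I\kappa))\psi$ in terms of it. The eigenforms do not appear in the
resulting inequalities, so letting $\kappa\to0$ only requires the Taylor
expansion of a finite matrix. Beyond textbook facts we quote two results, both
of which are also quoted in \cite{MS10}: the meromorphic continuation of the
resolvent, on which the definition of $T(0)$ rests, and Federer's duality
between comass and stable norm.

Several of the ideas have a history. The link between time delay and the
probability or energy stored in a scatterer goes back to Wigner \cite{Wig55},
Smith \cite{Smi60} and microwave network theory \cite{MDP48}; for waveguides see
also \cite{DPCG19,PM21}. Our identity \eqref{energy} is an energy balance of the
kind used in network theory. The scattering matrix is expressed through problems
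on the compact part in \cite{CZ09,Rod17}. The pair \eqref{upper}, \eqref{lower}
is analogous to the Dirichlet and Thomson principles for capacity \cite{PS51},
and Lemma \ref{trace} is a dual form of the extension estimate in
\cite[Lemma 5.1]{MS10}. The final passage from $L^2$-norms to comass and stable
norm is standard in systolic geometry (see e.g.\ \cite[\S5]{BK03}) and is the
same as in \cite{MS10}.

The paper is arranged in the following way. Section \ref{stationary} defines
$S(\lambda)$ and proves the energy identity. Theorem \ref{ltwo} is proved in
section \ref{estimates} and Theorem \ref{main} in section \ref{systoles}. The
last two sections are not part of the proof. Section \ref{cohomology} shows that
the method also gives the cohomological descriptions of $S(0)$ and $T(0)$ found
in \cite{MS10}, and section \ref{examples} checks the constants in two examples.

\section{Stationary scattering theory and the energy identity}\label{stationary}

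Forms are smooth and complex valued, except in section \ref{systoles}, where
they are real. Inner products are linear in the first argument, and those
without a subscript are taken over $Y$. On the collar and on $Z$ we write
$\omega=\omega_\tg+du\wedge\omega_\nr$, where $\omega_\tg$ and $\omega_\nr$ are
forms on $Y$ depending on $u$. In integrals over $Y$ they are evaluated at
$u=0$. If $d'$ is the differential of $Y$, then
\begin{equation}\label{diff}
 (d\omega)_\tg=d'\omega_\tg,\qquad
 (d\omega)_\nr=\partial_u\omega_\tg-d'\omega_\nr ,
\end{equation}
and the Laplacian $\Delta$ acts on both components as $-\partial_u^2+\Delta'$.
Green's formula reads
\begin{equation}\label{green}
 \langle d\omega,d\eta\rangle_M-\langle\delta d\omega,\eta\rangle_M
 =\langle(d\omega)_\nr,\eta_\tg\rangle .
\end{equation}
For exponentially decaying forms it also holds on $Z$, with the opposite sign on
the right.

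We recall the standard construction of $S(\lambda)$, which is the one used in
\cite[\S2]{MS10}. The operator $\Delta$ is non-negative and essentially
self-adjoint on the complete manifold $X$ \cite{Che73}. Its resolvent
$(\Delta-\lambda^2)^{-1}$, as a map from compactly supported forms to locally
square integrable forms, continues meromorphically from $\Im\lambda>0$ to a
neighborhood of $\lambda=0$ \cite{Gui89,Mel93}. Let $\lambda$ range over a small
punctured disc about $0$ that contains no poles. Choose a function $\chi(u)$
which is supported in $u>0$ and equals $1$ for large $u$. For $\psi\in\cH^p(Y)$
the form
\[
 F=F(\psi,\lambda)=\chi e^{-\I\lambda u}\psi
 -(\Delta-\lambda^2)^{-1}\big[(\Delta-\lambda^2)(\chi e^{-\I\lambda u}\psi)\big]
\]
solves $\Delta F=\lambda^2F$. Expand it on $Z$ in eigenforms of $\Delta'$. For
$\Im\lambda>0$ the form $F-e^{-\I\lambda u}\psi$ is square integrable on $Z$, so
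the coefficients of its growing modes vanish. By analyticity these coefficients
vanish for all $\lambda$. Hence
\[
 F|_Z=e^{-\I\lambda u}\psi
 +e^{\I\lambda u}\big(S(\lambda)\psi+du\wedge\sigma\big)+R ,
\]
where $S(\lambda)\in\mathrm{End}(\cH^p(Y))$ is meromorphic near $0$,
$\sigma\in\cH^{p-1}(Y)$, and $R$ is the sum of the modes
$e^{-u\sqrt{\nu-\lambda^2}}$ belonging to the eigenvalues $\nu>0$ of $\Delta'$.
Thus $R$ decays exponentially with all its derivatives, and the components of
$R$, $dR$ and $\delta R$ are orthogonal to the harmonic forms of $Y$ for
every~$u$.

On $Z$ we have $\delta F=-\I\lambda e^{\I\lambda u}\sigma+\delta R$. For
$\Im\lambda>0$ the form $\delta F$ is therefore square integrable. It is
annihilated by $\Delta-\lambda^2$, so it vanishes. It follows that $\delta F=0$
and $\sigma=0$ for all $\lambda$. Consequently
\begin{equation}\label{equations}
 \delta dF=\lambda^2F,\qquad \delta dR=\lambda^2R,
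\end{equation}
and at $u=0$ we have the orthogonal decompositions
\begin{equation}\label{data}
 F_\tg=(1+S(\lambda))\psi+R_\tg,\qquad
 (dF)_\nr=-\I\lambda(1-S(\lambda))\psi+(dR)_\nr .
\end{equation}

For small $\kappa>0$ we define the normalized energy of $F=F(\psi,\I\kappa)$ by
\[
 E_\kappa(\psi)=\kappa^{-2}\big(\|dF\|_M^2+\|dR\|_Z^2\big)+\|F\|_M^2+\|R\|_Z^2 .
\]

\begin{pro}\label{limit}
The matrix $S(\lambda)$ is holomorphic at $0$, $S(0)$ is unitary, $T(0)$ is
self-adjoint, and for all $\psi\in\cH^p(Y)$
\[
 \lim_{\kappa\to0}E_\kappa(\psi)=2\langle T(0)\psi,\psi\rangle .
\]
\end{pro}

\begin{proof}
Apply Green's formula on $M$ with $\omega=\eta=F$, apply it on $Z$ with
$\omega=\eta=R$, and add. By \eqref{data} the terms
$\langle(dR)_\nr,R_\tg\rangle$ cancel, and \eqref{equations} gives
\begin{equation}\label{energy}
 \|dF\|_M^2+\|dR\|_Z^2-\lambda^2\big(\|F\|_M^2+\|R\|_Z^2\big)
 =-\I\lambda\,\big\langle(1-S(\lambda))\psi,(1+S(\lambda))\psi\big\rangle .
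\end{equation}
The inner product on the right has real part
$\|\psi\|^2-\|S(\lambda)\psi\|^2$.

For real $\lambda\neq0$ the left side of \eqref{energy} is real, so this real
part is zero and $S(\lambda)$ is unitary. Hence $S$ has no pole at $0$, and
$S(0)$ is unitary. Differentiating $S^*S=1$ along the real axis shows that
$T(0)$ is self-adjoint. By \eqref{defT},
\begin{equation}\label{taylor}
 S(\I\kappa)=S(0)\big(1-\kappa T(0)\big)+O(\kappa^2).
\end{equation}
For $\lambda=\I\kappa$ the real part of \eqref{energy} now yields
\[
 E_\kappa(\psi)=\kappa^{-1}\big(\|\psi\|^2-\|S(\I\kappa)\psi\|^2\big)
 =2\langle T(0)\psi,\psi\rangle+O(\kappa).\qedhere
\]
\end{proof}

\section{Estimates on the scattering matrix}\label{estimates}

From now on $\lambda=\I\kappa$ with $\kappa>0$ small. The following trace
inequality is the source of the boundary term in $\Vol_*(M)$.

\begin{lem}\label{trace}
For every closed $(n-p-1)$-form $\gamma$ on $Y$,
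\[
 \Big|\int_YR_\tg\wedge\gamma\Big|\le\nu_1^{-1/4}\,\|dR\|_Z\,\|\gamma\|_Y .
\]
\end{lem}

\begin{proof}
We may assume $n>1$, since otherwise $R=0$. By the Hodge decomposition on $Y$,
the form $R_\tg(u)$ is the sum of an exact form and a coexact form $c(u)$. The
exact part does not contribute to the integral, which is therefore bounded by
$\|c(0)\|\,\|\gamma\|$. By \eqref{diff}, $(dR)_\tg=d'c$, and $\partial_uc$ is
the coexact part of $(dR)_\nr$. Since
$\|d'c\|^2=\langle\Delta_p'c,c\rangle\ge\nu_1\|c\|^2$, we get
\[
 \|dR\|_Z^2\ge\int_0^\infty\big(\nu_1\|c\|^2+\|\partial_uc\|^2\big)\,du
 \ge-\sqrt{\nu_1}\int_0^\infty\partial_u\|c\|^2\,du
 =\sqrt{\nu_1}\,\|c(0)\|^2 .\qedhere
\]
\end{proof}

\begin{pro}\label{two}
Let $\eta$ be a $p$-form on $M$ such that $\eta_\tg$ is harmonic on $Y$, and let
$\beta$ be an $(n-p-1)$-form on $M$ such that $\beta_\tg$ is closed on $Y$. Then
for all $\psi\in\cH^p(Y)$,
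\begin{align}
 \big|\big\langle(1-S(\I\kappa))\psi,\eta_\tg\big\rangle\big|^2
 &\le E_\kappa(\psi)\,\big(\|d\eta\|_M^2+\kappa^2\|\eta\|_M^2\big),
 \label{minus}\\
 \Big|\int_Y(1+S(\I\kappa))\psi\wedge\beta_\tg\Big|^2
 &\le E_\kappa(\psi)\,\big(\|d\beta\|_M^2+\kappa^2\|\beta\|_*^2\big).
 \label{plus}
\end{align}
\end{pro}

\begin{proof}
Insert \eqref{data} into Green's formula for $F$ and $\eta$, noting that
$(dR)_\nr\perp\eta_\tg$, and into Stokes' theorem for $F\wedge\beta$. This gives
\begin{align*}
 \big\langle(1-S(\I\kappa))\psi,\eta_\tg\big\rangle
 &=\kappa^{-1}\langle dF,d\eta\rangle_M+\kappa\langle F,\eta\rangle_M,\\
 \int_Y(1+S(\I\kappa))\psi\wedge\beta_\tg
 &=\int_MdF\wedge\beta+(-1)^p\int_MF\wedge d\beta-\int_YR_\tg\wedge\beta_\tg .
\end{align*}
By Lemma \ref{trace}, the modulus of the second line is at most
\[
 \|dF\|_M\|\beta\|_M+\|F\|_M\|d\beta\|_M
 +\nu_1^{-1/4}\|dR\|_Z\|\beta_\tg\|_Y .
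\]
Both claims now follow from the Cauchy--Schwarz inequality and the definition of
$E_\kappa(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ltwo}]
Proposition \ref{limit} shows that $T(0)\ge0$. If $T(0)\psi=0$, then
$E_\kappa(\psi)\to0$. Every harmonic form on $Y$ extends to a form on $M$, so
\eqref{minus} and \eqref{plus} give $(1-S(0))\psi=0$ and $(1+S(0))\psi=0$ in the
limit. Hence $\psi=0$, and $T(0)$ is positive definite.

Now let $S(0)\phi=-\phi$. Put $\psi=T(0)^{-1}\phi$ and
$\tau=\langle\phi,\psi\rangle\ge0$. Then $E_\kappa(\psi)\to2\tau$.

Since $S(0)$ is unitary, $S(0)^*\phi=-\phi$, and so
$\langle(1-S(0))\psi,\phi\rangle=2\tau$. If $\eta_\tg=\phi$, the limit of
\eqref{minus} is therefore $(2\tau)^2\le2\tau\|d\eta\|_M^2$. This proves
\eqref{upper}.

By \eqref{taylor}, $S(\I\kappa)\psi=S(0)\psi+\kappa\phi+O(\kappa^2)$. If
$d\beta=0$, then \eqref{plus} divided by $\kappa^2$ becomes
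\[
 \Big|\frac1\kappa\int_Y(1+S(0))\psi\wedge\beta_\tg
 +\int_Y\phi\wedge\beta_\tg+O(\kappa)\Big|^2
 \le E_\kappa(\psi)\,\|\beta\|_*^2 .
\]
The right side stays bounded as $\kappa\to0$, so the first integral is zero.
Passing to the limit gives \eqref{lower}.
\end{proof}

\section{Estimates on the scattering length and stable systoles}\label{systoles}

The comass $\|\omega\|_\infty$ of a $k$-covector or a $k$-form is the supremum
of $|\omega(e_1,\dots,e_k)|$ over all orthonormal $k$-frames. The Hodge star
preserves both the Euclidean norm and the comass, so $C(n,k)=C(n,n-k)$. The
groups $H^*(M,Y)$ are computed from the complex of forms whose pull-back to $Y$
vanishes, and the comass norm of a class is the infimum of the comasses of its
representatives. The stable norm of $z\in H_k(M,\R)$ is the infimum of
$\sum|a_i|\Vol(c_i)$ over the real Lipschitz cycles $\sum a_ic_i$ representing
$z$. Federer's duality theorem (\cite[4.10]{Fed74}, see also
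\cite[4.35]{Gro99}) states that
\begin{equation}\label{federer}
 \|z\|_{st}=\sup\Big\{\Big|\int_z\beta\Big|\;:\;
 \beta\text{ a closed $k$-form on }M,\ \|\beta\|_\infty\le1\Big\}.
\end{equation}

By the definition of the connecting homomorphism, the representatives of
$\partial\phi$ are exactly the forms $d\eta$ with $\eta_\tg=\phi$. In
particular, for every closed $(n-p-1)$-form $\beta$ on $M$,
\begin{equation}\label{cap}
 \int_{[M]\cap\partial\phi}\beta=\pm\int_Md\eta\wedge\beta
 =\pm\int_Y\phi\wedge\beta_\tg .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $C=C(n,p+1)=C(n,n-p-1)$. For every representative $d\eta$ of $\partial\phi$
as above, \eqref{upper} gives
\[
 2\langle\phi,T(0)^{-1}\phi\rangle\le\|d\eta\|_M^2
 \le C\,\Vol(M)\,\|d\eta\|_\infty^2 .
\]
Taking the infimum over $\eta$ proves the upper bound.

If $\beta$ is a closed $(n-p-1)$-form with $\|\beta\|_\infty\le1$, then
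$|\beta|^2\le C$ on $M$ and $|\beta_\tg|^2\le|\beta|^2\le C$ on $Y$. Thus
$\|\beta\|_*^2\le C\,\Vol_*(M)$. By \eqref{federer}, \eqref{cap} and
\eqref{lower},
\[
 \|[M]\cap\partial\phi\|_{st}^2
 \le2\langle\phi,T(0)^{-1}\phi\rangle\,C\,\Vol_*(M),
\]
which is the lower bound.
\end{proof}

\section{Cohomology and the scattering length}\label{cohomology}

The proof above bypasses Theorems 3.1 and 4.7 of \cite{MS10}. These are of
independent interest, and we show that they too follow quickly from sections
\ref{stationary} and \ref{estimates}.

\begin{pro}[{\cite[Theorem 3.1]{MS10}}]\label{szero}
$S(0)$ equals $1$ on $\ker\partial$ and $-1$ on $(\ker\partial)^\perp$.
\end{pro}

\begin{proof}
If $\phi\in\ker\partial$, then $\phi=\eta_\tg$ for a closed form $\eta$. Letting
$\kappa\to0$ in \eqref{minus} gives $S(0)^*\phi=\phi$. So the unitary operator
$S(0)$ is the identity on $\ker\partial$ and preserves $(\ker\partial)^\perp$.
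Letting $\kappa\to0$ in \eqref{plus} gives
$\int_Y(1+S(0))\psi\wedge\beta_\tg=0$ for all $\psi$ and all closed $\beta$. By
\eqref{cap} and Poincar\'e--Lefschetz duality, $1+S(0)$ maps into
$\ker\partial$. It therefore vanishes on $(\ker\partial)^\perp$.
\end{proof}

The second result refers to a norm on $H^{p+1}(M,Y)$ which is defined as
follows. By \cite[\S6.4]{Mel93}, each class is represented by a unique bounded,
closed and coclosed form on $X$ whose tangential part tends to zero at infinity.
For the class $\partial\phi$ this means that the form is $dH$, where
\[
 \delta dH=0,\qquad H|_Z=\phi+u\xi+r,\qquad\xi\in\cH^p(Y),
\]
and $r$ decays exponentially with its derivatives and has
$r_\tg(u)\perp\cH^p(Y)$. One sets
$\|\partial\phi\|_{ext}^2=\|dH\|_M^2+\|dr\|_Z^2$.

\begin{theorem}[{\cite[Theorem 4.7]{MS10}}]\label{formula}
The operator $T(0)$ commutes with the Hodge star $*$ of $Y$ and preserves
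$(\ker\partial)^\perp$. For $\phi\in(\ker\partial)^\perp$,
\[
 \|\partial\phi\|_{ext}^2=2\langle\phi,T(0)^{-1}\phi\rangle .
\]
\end{theorem}

\begin{proof}
Adding Green's formulas on $M$ and $Z$, as in \eqref{energy}, gives
$\|\partial\phi\|_{ext}^2=\langle\phi,\xi\rangle$. In the same way we evaluate
$\langle dF,dH\rangle_M+\langle dR,dr\rangle_Z$, moving the derivatives first to
the right and then to the left. The result is
\[
 \langle(1+S(\I\kappa))\psi,\xi\rangle
 =\kappa\langle(1-S(\I\kappa))\psi,\phi\rangle
 -\kappa^2\big(\langle F,H\rangle_M+\langle R,r\rangle_Z\big)
\]
for all $\psi$. The last term is $O(\kappa^2)$ because $E_\kappa(\psi)$ is
bounded. Insert \eqref{taylor} and use $S(0)\phi=-\phi$. The constant terms give
$S(0)^*\xi=-\xi$, that is, $\xi\in(\ker\partial)^\perp$. The linear terms then
give $\langle T(0)\psi,\xi\rangle=2\langle\psi,\phi\rangle$. Hence
$\xi=2T(0)^{-1}\phi$, which proves the formula and the invariance of
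$(\ker\partial)^\perp$.

Finally, $\kappa^{-1}{*_X}dF$ is annihilated by $\Delta+\kappa^2$, and on $Z$
its component along the harmonic forms of $Y$ is
$e^{\kappa u}{*\psi}-e^{-\kappa u}{*S(\I\kappa)\psi}$. It differs from
$F(*\psi,\I\kappa)$ by a square integrable form, so the two coincide. Thus $S$
anticommutes with $*$, and $T(0)$ commutes with $*$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The straight cylinder}
Let $M=[0,\ell]\times N$, where $N$ is closed, connected and oriented, with
volume $V$, and let $p=0$. Then $S(\lambda)$ interchanges the two ends and
multiplies by $e^{\I\lambda\ell}$, so $T(0)=\ell$. If $\phi$ equals $1$ on one
end and $-1$ on the other, then $\|\partial\phi\|_\infty=2/\ell$ and
$\|[M]\cap\partial\phi\|_{st}=2V$. Theorem \ref{main} reads
\[
 \frac{2V}{\ell+2\nu_1^{-1/2}}\le\frac{2V}{\ell}\le\frac{2V}{\ell}.
\]
The upper bound is attained, and the lower bound is asymptotically sharp as
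$\ell\to\infty$.

\subsection{Forms of top degree on $Y$}
Let $p=n-1$. Then $(\ker\partial)^\perp$ is spanned by the volume form $\phi$ of
$Y$. There are no non-zero coexact $p$-forms on $Y$, so the integral in Lemma
\ref{trace} vanishes and \eqref{lower} holds with $\|\beta\|_M$ in place of
$\|\beta\|_*$. Take $\beta=1$, and choose $\eta$ such that $d\eta$ is a constant
multiple of the volume form of $M$. The two inequalities then meet and give
$2\langle\phi,T(0)^{-1}\phi\rangle=\Vol(Y)^2/\Vol(M)$. Hence
\[
 T(0)\phi=2\,\frac{\Vol(M)}{\Vol(Y)}\,\phi,
\]
in agreement with \cite[\S7.1]{MS10}.

\end{document}
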